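\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sign}{sign}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\ro}{\varrho}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Expansions without balance or growth conditions]{Suprema of Lévy processes with completely monotone jumps: expansions without balance or growth conditions}
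\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Lévy process with completely monotone jumps, Kwaśnicki expanded the distribution function of the supremum and the transition density in a half-line in generalised eigenfunctions, under balance and growth conditions on the characteristic exponent. Some restriction is needed there, because the eigenfunctions grow exponentially. We continue the eigenfunctions analytically in the spectral parameter and bound the continuation by an absolute constant. This leads to expansions for every non-monotone Lévy process with completely monotone jumps. The one for the supremum holds pointwise. The one for the transition kernel holds in the sense of distributions, and pointwise if the characteristic function is integrable. We also give a necessary and sufficient condition, in terms of the exponent on the real line, for the original expansion of the transition density to hold as an absolutely convergent integral.
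\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Wiener--Hopf factorisation describes the supremum of a Lévy process, and the process killed on leaving a half-line, through Laplace transforms in both time and space \cite{bd,bertoin}. These transforms can rarely be inverted. One large class in which inversion is possible consists of the processes with completely monotone jumps, introduced by Rogers \cite{rogers}. It contains the stable, tempered stable, variance gamma and hyperexponential processes.

For symmetric processes in this class, eigenfunction expansions were found by Kwaśnicki \cite{k11} and by Kwaśnicki, Małecki and Ryznar \cite{kmr}. Kuznetsov and Kwaśnicki \cite{kk} treated non-symmetric strictly stable processes, using scaling and a rotation of the contour of integration. The general case was proposed in \cite{k13}, prepared in \cite{k19} and studied in \cite{k25}, which is our starting point. A discrete counterpart, under a winding condition on the symbol, was recently given by Kwaśnicki and Wszoła \cite{kw}.

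The pointwise formulae of \cite{k25} leave two questions open. First, as noted there, their hypotheses are not optimal, and one would like to know exactly when the formulae hold. Second, for many processes the integrals diverge, or converge to a wrong value, and one would like a formula for the whole class. We address both questions.

\subsection{Main results}

Let $X_t$ be a Lévy process whose Lévy measure has a density $\nu$, with $\nu(x)$ and $\nu(-x)$ completely monotone on $(0,\infty)$. We always assume that $X_t$ is not killed and that its paths are not monotone; for monotone processes our questions are trivial. Let $\ol X_t$ and $\ul X_t$ be its running supremum and infimum, and put
\[
 p_t^+(x,dy)=\pr^x(X_t\in dy,\ \ul X_t>0),\qquad P_t^+u(x)=\int_{(0,\infty)}u(y)\,p_t^+(x,dy).
\]
We state results for $\ol X_t$ only. Those for $\ul X_t$ follow by considering the dual process $-X_t$.

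We use the notation of \cite{k25}, recalled in Section~\ref{sec:rogers}. The exponent $f$, defined by $\ex^0e^{i\xi X_t}=e^{-tf(\xi)}$, extends holomorphically to $\hp=\{\re\xi>0\}$. The regions where $\im f>0$ and $\im f<0$ are separated by a curve
\[
 \zeta(r)=re^{i\thet(r)}=a(r)+ib(r),\qquad r>0,\quad |\thet(r)|\le\tfrac\pi2 .
\]
Its part with $r\in Z=\{a>0\}$ is the \emph{spine} of $f$, and $\lambda(r)$ is the value of $f$ at $\zeta(r)$. For $r\in Z$ the generalised eigenfunctions are
\begin{align*}
 F_+(r;y)&=e^{b(r)y}\sin(a(r)y+c_+(r))-G_+(r;y),\\
 F_-(r;x)&=e^{-b(r)x}\sin(a(r)x+c_-(r))-G_-(r;x),
\end{align*}
where $G_\pm(r;\cdot)$ are completely monotone. Let $w(r)=\lap F_-(r;0^+)$, where $\lap$ is the analytically continued Laplace transform. For $r\notin Z$ we set $\zeta'(r)=\zeta(r)/r$, and every term containing $F_\pm$, $G_\pm$ or $w$ is zero. We write $b_\pm=\max\{\pm b,0\}$.

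Theorems~1.1 and~1.2 of \cite{k25} assert that
\begin{align}
 \pr^0(\ol X_t<y)&=\frac2\pi\int_Ze^{-t\lambda(r)}F_+(r;y)\,w(r)\,|\zeta'(r)|\,dr,\label{eq:sup}\\
 p_t^+(x,y)&=\frac2\pi\int_Ze^{-t\lambda(r)}F_+(r;y)F_-(r;x)\,|\zeta'(r)|\,dr.\label{eq:heat}
\end{align}
Formula \eqref{eq:heat} is proved there under the balance condition $\limsup_{r\to\infty}|\thet(r)|<\thet_0<\frac\pi2$ and the growth condition
\begin{equation}\label{eq:old}
 \int_Ze^{s|b(r)|-t\lambda(r)}|\zeta'(r)|\,dr\le e^{C(t)(1+s)^\beta}\quad(s,t>0),\qquad 1<\beta<\frac{\pi}{2\thet_0}.
\end{equation}
Formula \eqref{eq:sup} is proved under one-sided versions of these, together with a condition on $\Arg f$ near $0$.

Our formulae use one more family of functions. Let
\[
 W=\{re^{i\alpha}:r>0,\ 0\le\alpha<\thet(r)\}
\]
be the region between the real axis and the upper part of $\zeta$. For $z\in W$ and $\eta>0$ put
\begin{equation}\label{eq:M}
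 M(z;\eta)=\frac{if'(z)}{\eta-iz}\exp\biggl(-\frac1{2\pi i}\int_{\R}\Bigl(\frac1{s-z}-\frac1{s+i\eta}\Bigr)\log\frac{i(f(s)-f(z))}{s-z}\,ds\biggr).
\end{equation}
The logarithm is the principal one, and for real $z$ the contour is slightly indented below $z$. We show that $M(z;\cdot)$ is the Laplace transform of a continuous function $E_-(z;\cdot)$ on $(0,\infty)$, which is \emph{bounded by an absolute constant}. As $z$ approaches a non-real point $\zeta(r)$ of the spine, $E_-(z;\cdot)$ converges weakly to $2ie^{-ic_-(r)}F_-(r;\cdot)$. We denote by $E_+$ the function $E_-$ of the dual process.

For $H\in[0,\infty]$, let $\gamma_H$ be the curve $\zeta$ cut off at height $H$. That is, $\gamma_H(r)=\zeta(r)$ if $b(r)\le H$, and $\gamma_H(r)=\sqrt{r^2-H^2}+iH$ otherwise. Omitting the argument $r$, define
\[
 Q_t^H(r;y)=\begin{cases}
 \frac2\pi e^{-t\lambda}F_+(y)\,w\,|\zeta'|&\text{if }b\le H,\\[3pt]
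 \frac1\pi\re\bigl(e^{-tf(\gamma_H)-i\gamma_Hy}M(\gamma_H;0^+)\gamma_H'\bigr)-\frac2\pi e^{-t\lambda}G_+(y)\,w\,|\zeta'|&\text{if }b>H.
 \end{cases}
\]
Our first result needs no further assumptions on the process.

\begin{theorem}\label{thm:sup}
Let $0<H<\infty$. For all $t,y>0$,
\begin{equation}\label{eq:sup:all}
 \pr^0(\ol X_t<y)+\tfrac12\pr^0(\ol X_t=y)=\pr^0(\ol X_\infty<y)+\lim_{R\to\infty}\int_0^RQ_t^H(r;y)\,dr .
\end{equation}
The integral over $(0,R)$ converges absolutely. So does the integral over $(0,\infty)$, provided that $\int_1^\infty e^{-t\re f(r)/2}r^{-1}dr<\infty$.
\end{theorem}

For the transition kernel the oscillatory term can be moved all the way to the real axis. Define
\[
 K_t(r;x,y)=\begin{cases}
 \frac1\pi\re\bigl(e^{-tf(r)-iry}E_-(r;x)\bigr)-\frac2\pi e^{-t\lambda}G_+(y)F_-(x)|\zeta'|&\text{if }b>0,\\[3pt]
 \frac2\pi e^{-t\lambda}F_+(y)F_-(x)|\zeta'|&\text{if }b=0,\\[3pt]
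 \frac1\pi\re\bigl(e^{-tf(-r)-irx}E_+(r;y)\bigr)-\frac2\pi e^{-t\lambda}F_+(y)G_-(x)|\zeta'|&\text{if }b<0.
 \end{cases}
\]
Every function of $x$ or $y$ that appears here is bounded by an absolute constant.

\begin{theorem}\label{thm:heat}
\textup{(a)} For all $t\ge0$ and $u,v\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:weak}
 \int_0^\infty v(x)P_t^+u(x)\,dx=\int_0^\infty\biggl(\int_0^\infty\!\!\int_0^\infty K_t(r;x,y)v(x)u(y)\,dx\,dy\biggr)dr,
\end{equation}
and the outer integral converges absolutely.

\textup{(b)} If $e^{-tf}$ is integrable over $\R$, then $p_t^+(x,dy)$ has a density, continuous in $x,y>0$, given by the absolutely convergent integral
\[
 p_t^+(x,y)=\int_0^\infty K_t(r;x,y)\,dr .
\]
\end{theorem}

Next we return to the spine. The balance condition, the rate in \eqref{eq:old} and the condition near $0$ can all be dropped. What remains is integrability of the obvious majorant, at the given time and in the given range of the space variables.

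\begin{theorem}\label{thm:spine}
Let $t,x_0,y_0>0$.

\textup{(a)} Formula \eqref{eq:heat} holds for $0<x<x_0$ and $0<y<y_0$ if
\begin{equation}\label{eq:cond:heat}
 \int_0^\infty e^{y_0b_+(r)+x_0b_-(r)-t\lambda(r)}|\zeta'(r)|\,dr<\infty .
\end{equation}

\textup{(b)} Formula \eqref{eq:sup:all} holds with $H=\infty$ for $0<y<y_0$ if
\begin{equation}\label{eq:cond:sup}
 \int_{\{b>1\}}e^{y_0b(r)-t\lambda(r)}|\zeta'(r)|\,\frac{dr}r<\infty .
\end{equation}
\end{theorem}

These two integrals include the points $r\notin Z$, and this is essential; see Section~\ref{sec:ex}. Our last result is a converse. Let
\[
 B(r)=-\sign(\im f(r))\min\Bigl\{r,\frac{|\im f(r)|}{\re f'(r)}\Bigr\},\qquad r>0 .
\]

\begin{theorem}\label{thm:iff}
\textup{(a)} Formula \eqref{eq:heat} holds for all $t,x,y>0$, with an absolutely convergent integral, if and only if
\[
 \lim_{r\to\infty}\frac{|B(r)|+\log r}{|f(r)|}=0 .
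\]

\textup{(b)} Suppose that $|f(r)|/\log r\to\infty$. Formula \eqref{eq:sup} holds for all $t,y>0$, with an absolutely convergent integral, if and only if $X_t$ does not drift to $-\infty$ and $\limsup_{r\to\infty}B(r)/|f(r)|\le0$.
\end{theorem}

In particular, \eqref{eq:heat} holds whenever $|f(r)|/r\to\infty$. We do not characterise conditional convergence in \eqref{eq:sup} or \eqref{eq:heat}. For the slowly growing exponents excluded in part~(b), we only have the sufficient condition given by Theorem~\ref{thm:spine}(b).

\subsection{Idea of the proof}

We start from the Laplace transform of \eqref{eq:heat}, which is proved in \cite{k25} without restrictions. When $b(r)>0$, the only unbounded ingredient is the sine term in $F_+$. Its contribution is the integral over the spine of $e^{-tf(z)-izy}E_-(z;x)$, and this function is holomorphic in $W$. So we can move this contribution to the real axis and leave the rest on the spine. This replaces the rotation of the whole integral used for stable processes in \cite{kk}.

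Formula \eqref{eq:M} follows Krein's method \cite{krein} for homogeneous Wiener--Hopf equations. The possibility of such a description at non-real eigenvalues is also mentioned, for Toeplitz matrices, in \cite{kw}. The main difficulty is the uniform bound. We write the difference quotient in \eqref{eq:M} as $(\tau+\ell(s))/h(s)$, where $\ell$ and $h$ are exponents of killed processes with completely monotone jumps and $\re\tau\ge0$. Its Wiener--Hopf factors then involve ladder exponents at a complex temporal parameter, and we estimate them by the strong Markov property and the maximum principle.

Sections~\ref{sec:pre} and~\ref{sec:rogers} collect known results and auxiliary estimates. The functions $E_-$ are studied in Section~\ref{sec:E}, the theorems are proved in Section~\ref{sec:inv}, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

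We write $\langle u,v\rangle=\int_0^\infty uv$ and $\hat u(z)=\int e^{-izy}u(y)\,dy$. Test functions are real-valued. The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means comparability with absolute constants.

If $g:\hp\to\hp$ is holomorphic, then the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
 |g'(\xi)|\le\frac{\re g(\xi)}{\re\xi},\qquad\text{and}\qquad\frac{\re\xi}C\le\frac{|g(\xi)|}{|g(1)|}\le\frac C{\re\xi}\quad\text{if }|\xi|\le2,
\end{equation}
with an absolute constant $C$.

\subsection{Complete Bernstein functions}

Non-zero complete Bernstein functions (see \cite{ssv}) are the functions
\begin{equation}\label{eq:cbf:exp}
 g(\eta)=g(1)\exp\biggl(\frac1\pi\int_0^\infty\Bigl(\frac1{1+s}-\frac1{\eta+s}\Bigr)\ph(s)\,ds\biggr)
\end{equation}
with $g(1)>0$ and $0\le\ph\le\pi$. We call $\ph$ the \emph{phase} of $g$. Such a $g$ is a Bernstein function with an absolutely continuous Lévy measure. Both $1/g(\eta)$ and $g(\eta)/\eta$ are Stieltjes functions, so they are Laplace transforms of positive measures which are absolutely continuous on $(0,\infty)$. Their Stieltjes representations give
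\begin{equation}\label{eq:cbf}
 2^{-1/2}g(|\xi|)\le|g(\xi)|\le2^{1/2}g(|\xi|)\qquad(\re\xi\ge0).
\end{equation}

\subsection{Wiener--Hopf factors}

A \emph{Rogers function} is a holomorphic function $g$ in $\hp$ with $\re(g(\xi)/\xi)\ge0$, extended by $g(-\ol\xi)=\ol{g(\xi)}$. These are exactly the exponents of possibly killed Lévy processes with completely monotone jumps. A non-zero Rogers function factorises as $g(\xi)=g^+(-i\xi)g^-(i\xi)$, with complete Bernstein functions $g^\pm$. The phase of $g^-$ at almost every $s>0$ is the boundary value of $\Arg g$ at $is$. See \cite{rogers} and \cite[Theorems~3.3 and~5.1]{k19}.

Let $\ell$ be a Rogers function with $\ell(0)>0$. Let $\kappa^+$ and $\kappa^-$ be the Laplace exponents of the weak ascending and the strict descending ladder processes of the corresponding killed process. Each of them has the form
\begin{equation}\label{eq:lk}
 d_0+d_1\tau+d_2\eta+\int_{[0,\infty)^2}(1-e^{-\tau t-\eta x})\,\Pi(dt,dx)\qquad(\re\tau,\re\eta\ge0)
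\end{equation}
with $d_0>0$ and $d_1,d_2\ge0$. They can be normalised so that $\tau+\ell(s)=\kappa^+(\tau,-is)\kappa^-(\tau,is)$ for $s\in\R$; see \cite[Chapter~VI]{bertoin}.

\begin{proposition}[Theorem~1.1 in \cite{k19} and the comment after it]\label{prop:kappa}
For $\tau\ge0$, $\kappa^\pm(\tau,\cdot)$ are complete Bernstein functions. For $0\le\eta_1\le\eta_2$, the expressions
\[
 \kappa^-(\tau,\eta_1),\qquad\kappa^+(\tau,\eta_1)\kappa^-(\tau,\eta_2),\qquad\kappa^-(\tau,\eta_1)/\kappa^-(\tau,\eta_2)
\]
are complete Bernstein functions of $\tau$.
\end{proposition}

Finally, suppose that $g^\pm$ are holomorphic in $\hp$, continuous in its closure, of at most linear growth, and $\re g^\pm\ge c>0$. Cauchy's formula gives the Baxter--Donsker identity
\begin{equation}\label{eq:bd}
 \exp\biggl(\frac1{2\pi i}\int_\R\Bigl(\frac1{s-z}-\frac1{s+i\eta}\Bigr)\log\bigl(g^+(-is)g^-(is)\bigr)ds\biggr)=g^+(-iz)g^-(\eta)
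\end{equation}
for $\im z>0$ and $\eta>0$.

\section{Rogers functions}\label{sec:rogers}

\subsection{The spine}

The following facts are Propositions~3.8, 3.9 and~3.11 in \cite{k25}; they originate in \cite{k19}. The function $\thet$ is continuous, it is real-analytic on $Z$, and $\im f(re^{i\alpha})$ has the sign of $\alpha-\thet(r)$. The function $\lambda$ is continuous and increasing, and $\lambda(0^+)=0$. If $r\notin\partial Z$, then $f$ is holomorphic near $\zeta(r)$ and $\lambda(r)=f(\zeta(r))$. With $\Theta(s)=\thet(e^s)$,
\begin{equation}\label{eq:length}
 \int_R^{2R}|\zeta'(r)|\,dr\le CR,\qquad|\Theta''(s)|\le\frac{9(1+\Theta'(s)^2)}{\cos\Theta(s)}\quad(e^s\in Z).
\end{equation}
If $f_1=1+f$ and $0<r<r'$, then
\begin{equation}\label{eq:ratio}
 \log\frac{f_1^-(r')}{f_1^-(r)}=\frac1\pi\int_0^\infty\bigl(\Arg(\zeta(\ro)+ir')-\Arg(\zeta(\ro)+ir)\bigr)\frac{d\lambda(\ro)}{1+\lambda(\ro)} .
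\end{equation}
We use the length bound in \eqref{eq:length} without comment when we integrate monotone functions against $|\zeta'(r)|dr$.

The dual process has exponent $\tilde f(\xi)=\ol{f(\ol\xi)}$ and curve $\ol\zeta$, and duality exchanges the signs $\pm$. The set $\{b=0\}$ is discrete unless $X_t$ is symmetric, in which case $\zeta(r)=r$. The open set $Z$ is not empty. Indeed, if $\thet\equiv\frac\pi2$, then the phase of $f^-$ vanishes and $X_t$ is a subordinator, and the case $\thet\equiv-\frac\pi2$ is dual. All constants in the next three lemmas are absolute. The first lemma is a variant of \cite[Proposition~3.7]{k25}.

\begin{lemma}\label{lem:arc}
If $z\in W$ and $r=|z|$, then $|\log f(z)-\log\lambda(r)|\le2(\thet(r)-\Arg z)$. For all $r>0$ we have $\lambda(r)\asymp|f(r)|$ and $\lambda(2r)\le C\lambda(r)$.
\end{lemma}

\begin{proof}
Let $g(z)=f(z)/z$. In $W$ we have $-\frac\pi2<\Arg g(z)<-\Arg z$, so $\re g(z)\le|g(z)|\re z/|z|$. By \eqref{eq:pick}, $|f'(z)/f(z)|\le2/|z|$. Integration along the circle gives the first claim for $r\notin\partial Z$, and continuity gives it for all $r$. The other claims follow from it by duality and \eqref{eq:pick}.
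\end{proof}

\begin{lemma}\label{lem:vertical}
If $b>0$ and $a\le r$ on $[r,r']$, then
\[
 f_1^-(r')\le Cf_1^-(r),\qquad\frac{1+\lambda(r')}{r'}\le C\,\frac{1+\lambda(r)}r .
\]
\end{lemma}

\begin{proof}
The difference of arguments in \eqref{eq:ratio} is at most $\pi$. It is at most $C\ro/r$ for $\ro\le r/2$, and at most $Cr'/\ro$ for $\ro\ge2r'$. For $r\le\ro\le r'$ it is at most $\frac\pi2-\thet(\ro)\le\frac\pi2r/\ro$. By Lemma~\ref{lem:arc}, $d\lambda/(1+\lambda)$ has bounded mass on dyadic intervals, and the first inequality follows. For the second, note that $1+\lambda(r)\asymp|f_1(r)|\asymp f_1^+(r)f_1^-(r)$ and that $f_1^+(r)/r$ is non-increasing.
\end{proof}

\begin{lemma}\label{lem:flat}
If $0<\delta\le1$ and $R\ge4$, then the integral of $|\zeta'(r)|/r$ over the set $\{R<r<(1+\delta)R:|b(r)|\le\sqrt r\}$ is at most $C(\delta+R^{-1/2})$.
\end{lemma}

\begin{proof}
In the variable $s=\log r$ the integrand is at most $1+|\Theta'|$. The points where $|\Theta'|\le e^{40}$ contribute at most $C\delta$. Around any other point of the set, take the maximal interval $I$ on which $|\Theta|<1$ and $\Theta'\ne0$. By \eqref{eq:length}, $|(\log(1+\Theta'^2))'|\le36|\Theta'|$ on $I$, and so $\log(1+\Theta'^2)\ge80-72$ there. Hence $|I|\le2$, and $\Theta$ maps $I$ monotonically onto $(-1,1)$.

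Each such $I$ corresponds to an arc of length at least $2e^{-2}R$ in the disc of radius $2e^2R$. By \eqref{eq:length} there are at most $C$ of them. Each contributes at most $CR^{-1/2}$, because $|\Theta|\le CR^{-1/2}$ on our set.
\end{proof}

\subsection{Difference quotients}

The Stieltjes representation of $f$ (see \cite[Theorem~3.3]{k19}) is
\[
 f(\xi)=\alpha_2\xi^2-i\alpha_1\xi+\frac1\pi\int_{\R\setminus\{0\}}\Bigl(\frac\xi{\xi+ip}+\frac{i\xi\sign p}{1+|p|}\Bigr)\frac{\mu(dp)}{|p|} .
\]
Here $\alpha_1\in\R$, $\alpha_2\ge0$, $\int\min\{|p|^{-1},|p|^{-3}\}\mu(dp)<\infty$, and $\alpha_2$ and $\mu$ are not both zero. For $z\in\hp$ put
\[
 k(z)=-\frac{\im f(z)}{\re z},\qquad q_z(\xi)=\alpha_2+\frac1\pi\int_{\R\setminus\{0\}}\frac{ip}{\xi+ip}\,\frac{\mu(dp)}{|p|\,|z+ip|^2} .
\]
A direct calculation, carried out in the proof of \cite[Proposition~3.16]{k25}, gives
\begin{equation}\label{eq:quot}
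 f(\xi)-f(z)=(\xi-z)\bigl((\xi+\ol z)q_z(\xi)-ik(z)\bigr).
\end{equation}
We also have
\begin{equation}\label{eq:q}
 \re(\xi q_z(\xi))=\re\xi\,\biggl(\alpha_2+\frac1\pi\int_{\R\setminus\{0\}}\frac{|p|\,\mu(dp)}{|\xi+ip|^2|z+ip|^2}\biggr)>0\qquad(\xi\in\hp).
\end{equation}
Thus $h_z=1/q_z$ is a Rogers function, and $h_z(0)>0$. If $k(z)\ge0$, then $\ell_z(\xi)=i\xi+k(z)h_z(\xi)$ is a Rogers function too, and \eqref{eq:quot} takes the form on which our argument rests:
\begin{equation}\label{eq:N}
 N_z(\xi):=\frac{i(f(\xi)-f(z))}{\xi-z}=i(\xi+\ol z)q_z(\xi)+k(z)=\frac{i\ol z+\ell_z(\xi)}{h_z(\xi)} .
\end{equation}
For $z\in W$ we have $k(z)>0$ and $\re(i\ol z)=\im z\ge0$. For real $\xi$, the numerator and the denominator on the right then have positive real parts. Hence the logarithm in \eqref{eq:M} is well-defined, and it is the difference of their principal logarithms.

\begin{lemma}\label{lem:geom}
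\textup{(a)} If $z\in W$ and $r=|z|$, then $\re f(z)\ge r^2q_z(0)\ge\frac12\re f(r)$. Furthermore, $\lambda(r)\ge\frac12\re f(r)$ for all $r>0$.

\textup{(b)} On each half-circle $|z|=r$, $k(z)$ is a decreasing function of $\im z$. Furthermore, $\re f'(r)>0$, the numbers $b(r)$ and $B(r)$ have the same sign, and $|b(r)|\asymp|B(r)|$.
\end{lemma}

\begin{proof}
Setting $\xi=0$ in \eqref{eq:quot} gives $\re f(z)=r^2q_z(0)+k(z)\im z$. Since $|z+ip|^2\le2(r^2+p^2)$, we have $q_z(0)\ge\frac12q_r(0)$. The claim about $\lambda$ follows by letting $z\to\zeta(r)$, and by duality.

With $s=\im z$ we have $|z+ip|^2=r^2+p^2+2ps$, and the Stieltjes representation gives
\[
 -\frac{\partial k}{\partial s}=2\alpha_2+\frac2\pi\int_{\R\setminus\{0\}}\frac{|p|\,\mu(dp)}{(r^2+p^2+2ps)^2}>0 .
\]
At $s=0$ this equals $\re f'(r)/r$, and for $|s|\le r/2$ it is comparable with that value. Also $k(r)=-\im f(r)/r$. Hence $|\im f(r)|/\re f'(r)$ is comparable with $|b(r)|$ if $|b(r)|\le r/2$, and it is at least $cr$ otherwise.
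\end{proof}

\subsection{Generalised eigenfunctions}

Let $r\in Z$ and $h=h_{\zeta(r)}$; this function is denoted by $f(r;\cdot)$ in \cite{k25}. By Definition~4.5 there, $c_+=-\Arg h^+(-i\zeta)$, $c_-=\Arg h^-(i\zeta)$, and for $\xi>0$
\begin{equation}\label{eq:LF}
 \lap F_\pm(r;\xi)=\frac a{|h^\pm(\mp i\zeta)|}\,\frac{h^\pm(\xi)}{|\xi\pm i\zeta|^2}=\mp\im\frac{e^{\mp ic_\pm}}{\xi\pm i\zeta}-\lap G_\pm(r;\xi).
\end{equation}
It is shown after that definition, and in the proof of Lemma~4.8 there, that
\begin{equation}\label{eq:c}
 0\le c_\pm\le\tfrac\pi2\mp\thet,\qquad c_--c_+=\Arg\zeta',\qquad0\le G_\pm\le\sin c_\pm .
\end{equation}
As $\lap F_\pm$ and $\lap G_\pm$ are non-negative and $G_\pm$ is non-increasing, \eqref{eq:LF} implies that
\begin{equation}\label{eq:easy}
 \lap F_\pm(r;\xi)\le\frac1{|\xi\pm i\zeta|},\qquad0\le w\le\frac1r,\qquad yG_\pm(r;y)\le\int_0^\infty G_\pm(r;s)\,ds\le\frac1r .
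\end{equation}

\begin{proposition}[Theorem~1.5 in \cite{k25}]\label{prop:lap}
If $t\ge0$, $\xi,\eta>0$, $\thet(\xi)<\frac\pi2$ and $\thet(\eta)>-\frac\pi2$, then
\[
 \int_0^\infty\!\!\int_{(0,\infty)}e^{-\eta x-\xi y}p_t^+(x,dy)\,dx=\frac2\pi\int_Ze^{-t\lambda(r)}\lap F_+(r;\xi)\lap F_-(r;\eta)|\zeta'(r)|\,dr .
\]
\end{proposition}

The next estimate removes the need for any assumption on $f$ near $0$.

\begin{lemma}\label{lem:small}
For $r\in Z$ and $\xi,y>0$ we have $|F_+(r;y)|\le e^{1+2ry}(y+1/\xi)(\xi+r)^2\lap F_+(r;\xi)$.
\end{lemma}

\begin{proof}
The function $h^+(\xi)/\xi$ is the Laplace transform of a positive measure, whose mass on $[0,y]$ is at most $eyh^+(1/y)\le e(y+1/\xi)h^+(\xi)$. The function $\xi/|\xi+i\zeta|^2$ is the Laplace transform of $e^{by}(\cos ay+\frac ba\sin ay)$, which is bounded by $e^{2ry}$. By \eqref{eq:LF}, $F_+$ is the convolution of the two, multiplied by $a/|h^+(-i\zeta)|$.
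\end{proof}

\section{Analytic continuation of eigenfunctions}\label{sec:E}

\subsection{The uniform bound}

\begin{proposition}\label{prop:E}
For $z\in W$, $M(z;\cdot)$ is the Laplace transform of a continuous function $E_-(z;\cdot)$ on $(0,\infty)$, and $M(z;0^+)$ exists. With an absolute constant $C$,
\[
 |E_-(z;x)|\le C,\qquad|M(z;\eta)|\le C/|z|\qquad(x,\eta>0).
\]
\end{proposition}

\begin{proof}
Replacing $f(\xi)$ by $f(|z|\xi)$, we may assume that $|z|=1$. We drop $z$ from the notation and put $\tau=i\ol z$, so that $|\tau|=1$ and $\re\tau\ge0$. Let $\kappa^\pm$ be the ladder exponents for $\ell$. Normalise the factors by $\kappa^-(1,1)=h^-(1)=1$, and put $N^\pm(\eta)=\kappa^\pm(\tau,\eta)/h^\pm(\eta)$. By \eqref{eq:N}, $N(s)=N^+(-is)N^-(is)$ on $\R$. Hence the function
\[
 n(\omega)=N(\omega)/N^+(-i\omega)\qquad(\re\omega>0,\ \im\omega\ge0)
\]
is continuous, holomorphic in the open quadrant, and equal to $N^-(i\omega)$ for real $\omega$. Since $N(z)=if'(z)$, identity \eqref{eq:bd}, or its boundary value if $z$ is real, gives
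\begin{equation}\label{eq:Mn}
 M(z;\eta)=\frac{n(z)}{(\eta-iz)N^-(\eta)} .
\end{equation}
In particular $M(z;0^+)$ exists.

\smallskip\emph{Step 1. Comparison of phases.} The boundary value of $1+\ell$ at $is$ is $1-s+kh(is)$, and $\im h(is)\ge0$ for $s>0$. So the phase of $\kappa^-(1,\cdot)$ is at most that of $h^-$ on $(0,1)$, and at least that of $h^-$ on $(1,\infty)$. Therefore
\[
 \kappa^-(1,\eta)/h^-(\eta)=n_2(\eta)/n_1(\eta),
\]
where $n_1,n_2$ are complete Bernstein functions with $n_1(1)=n_2(1)=1$, whose phases vanish on $(1,\infty)$ and on $(0,1)$, respectively. By \eqref{eq:cbf:exp}, $n_1(\infty)\le2$ and $n_2(0)\ge\frac12$. Both functions are non-decreasing, so
\begin{equation}\label{eq:half}
 \kappa^-(1,\eta)/h^-(\eta)\ge\tfrac12\qquad(\eta>0).
\end{equation}

\smallskip\emph{Step 2. Decomposition of $1/N^-$.} Let $\mathcal A$ be the algebra of Laplace transforms of finite complex measures on $[0,\infty)$ which are absolutely continuous on $(0,\infty)$, with the total variation norm. We have
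\begin{equation}\label{eq:dec}
 \frac1{N^-(\eta)}=A(\eta)+\frac{A(\eta)D(\eta)}{\kappa^-(\tau,\eta)},
\end{equation}
where $D(\eta)=\kappa^-(1,\eta+1)-\kappa^-(\tau,\eta)$ and
\[
 A(\eta)=\frac{h^-(\eta)}{\kappa^-(1,\eta+1)}=\Bigl(1-\frac{h^-(\eta+1)-h^-(\eta)}{h^-(\eta+1)}\Bigr)\frac{n_1(\eta+1)}{n_2(\eta+1)} .
\]
Each of $h^-(\eta+1)-h^-(\eta)$, $1/h^-(\eta+1)$, $1/n_2(\eta+1)$ and $n_1(\infty)-n_1(\eta+1)$ is in $\mathcal A$ and corresponds to a positive measure of mass at most $1$. Thus $\|A\|\le6$. Writing $\kappa^-$ as in \eqref{eq:lk}, we get
\[
 D(\eta)=d_1(1-\tau)+d_2+\int e^{-\eta x}(e^{-\tau t}-e^{-t-x})\,\Pi(dt,dx).
\]
The $x$-marginal of $\Pi$ on $(0,\infty)$ is the Lévy measure of $\kappa^-(0,\cdot)$, so it is absolutely continuous. Since $|e^{-\tau t}-e^{-t-x}|\le C(1-e^{-t-x})$, we have $D\in\mathcal A$ and $\|D\|\le C\kappa^-(1,1)=C$. In the same way, $|\kappa^-(\tau,\eta)|\le C$ when $\re\eta\ge0$ and $|\eta|\le2$.

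Let $(T_l,S_l)$ be the killed bivariate subordinator with exponent $\kappa^-$. Expectations below are restricted to the event that it has not yet been killed. The measure
\[
 m(dx)=\int_0^\infty\ex(e^{-\tau T_l};S_l\in dx)\,dl
\]
has transform $1/\kappa^-(\tau,\cdot)$, and it is dominated by the measure with transform $1/\kappa^-(0,\cdot)\in\mathcal A$. By \eqref{eq:dec}, $1/N^-\in\mathcal A$; let $V$ be the corresponding measure. Let $e_\omega(x)=e^{i\omega x}$ for $x\ge0$ and $e_\omega(x)=0$ for $x<0$, and put
\[
 \mathcal E(\omega;x)=n(\omega)\,(e_\omega*V)(x).
\]
By \eqref{eq:Mn}, $E_-(z;x)=\mathcal E(z;x)$ has Laplace transform $M(z;\cdot)$, and it is continuous in $x>0$. By \eqref{eq:dec},
\begin{equation}\label{eq:Ebound}
 |\mathcal E(\omega;x)|\le C|n(\omega)|\bigl(1+\sup|e_\omega*m|\bigr).
\end{equation}

\smallskip\emph{Step 3. Real $\omega$.} Let $l(x)=\inf\{l\ge0:S_l>x\}$. For $x\in\R$ and $\re\eta\ge0$, the strong Markov property gives
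\begin{equation}\label{eq:markov}
 \kappa^-(\tau,\eta)\int_{(x,\infty)}e^{-\eta(s-x)}m(ds)=\ex\exp\bigl(-\tau T_{l(x)}-\eta(S_{l(x)}-x)\bigr).
\end{equation}
The right-hand side has modulus at most $1$. Take $\eta=i\omega$ with $\omega$ real, and subtract both sides from $e^{i\omega x}$. This gives $|\kappa^-(\tau,i\omega)\,(e_\omega*m)(x)|\le2$. For $\frac12\le\omega\le\frac32$ we have $|n(\omega)|\le C|\kappa^-(\tau,i\omega)|\le C$ by \eqref{eq:cbf}. Thus \eqref{eq:Ebound} gives $|\mathcal E(\omega;x)|\le C$ for these $\omega$.

\smallskip\emph{Step 4. Non-real $\omega$.} Let $\omega$ lie in the open first quadrant, with $\frac12\le|\omega|\le\frac32$. Put $g(x)=\int_{(x,\infty)}e^{x-s}m(ds)$ for $x\in\R$. By \eqref{eq:markov}, Proposition~\ref{prop:kappa} and \eqref{eq:cbf}, $|g|\le1/|\kappa^-(\tau,1)|\le\sqrt2$. As $m=g-g'$ in the sense of distributions,
\[
 |e_\omega*m|=|(1-i\omega)\,e_\omega*g-g|\le C/\im\omega .
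\]
It remains to estimate $n(\omega)$. Proposition~\ref{prop:kappa} and \eqref{eq:cbf} give $|\kappa^+(\tau,1)|\ge\frac12\kappa^+(1,1)$ and
\[
 \frac{\kappa^+(1,1)}{h^+(1)}\ge\frac{|1+\ell(1)|}{4|h(1)|}\ge\frac{2+|\ell(1)|}{12|h(1)|}\ge\frac{|q(1)|+k}{12},
\]
because $\re\ell(1)\ge0$ and $k|h(1)|\le1+|\ell(1)|$. We apply \eqref{eq:pick} to $\kappa^+(\tau,\xi)$ and to $\xi q(\xi)$, and use \eqref{eq:N}. This gives
\[
 |N^+(-i\omega)|\ge c\,(|q(1)|+k)\im\omega,\qquad|N(\omega)|\le C\,\frac{|\omega+\ol z|}{\re\omega}\,(|q(1)|+k).
\]
By \eqref{eq:Ebound},
\begin{equation}\label{eq:crude}
 |\mathcal E(\omega;x)|\le\frac{C\,|\omega+\ol z|}{\re\omega\,(\im\omega)^2} .
\end{equation}

\smallskip\emph{Step 5. Conclusion.} If $|z-1|\ge\frac14$, then \eqref{eq:crude} with $\omega=z$ gives $|E_-(z;x)|\le C$. Otherwise, consider $((\omega-1)^2-\frac14)^2\mathcal E(\omega;x)$ in the half-disc $|\omega-1|\le\frac12$, $\im\omega\ge0$. This function is continuous there and holomorphic inside. On the diameter it is bounded by Step~3. On the arc it is bounded by \eqref{eq:crude}, since there $|(\omega-1)^2-\frac14|=\im\omega$. The maximum principle at $\omega=z$ again gives $|E_-(z;x)|\le C$.

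In particular $|M(z;1)|\le C$. The ratio $\kappa^-(\tau,1)/\kappa^-(\tau,\eta)$ or its reciprocal is a complete Bernstein function of $\tau$. By \eqref{eq:cbf} and \eqref{eq:half}, $|N^-(1)/N^-(\eta)|\le2\sqrt2$. Since $|\eta-iz|\ge1$, formula \eqref{eq:Mn} gives $|M(z;\eta)|\le C$.
\end{proof}

\subsection{Boundary values and deformation of the contour}

For $v\in L^1(0,\infty)$ and $z\in W$, put $\Phi_v(z)=\langle E_-(z;\cdot),v\rangle$.

\begin{lemma}\label{lem:boundary}
The function $\Phi_v$ is bounded and continuous in $W$, and holomorphic in its interior. If $r\in Z$ and $b(r)>0$, then $\Phi_v$ extends continuously to $\zeta(r)$, with value $2ie^{-ic_-(r)}\langle F_-(r;\cdot),v\rangle$. If $\zeta(r)=ir$, then $\Phi_v(re^{i\alpha})$ has a real limit as $\alpha\uparrow\frac\pi2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:E} and density, it suffices to consider $v(x)=e^{-\eta x}$, that is, $\Phi_v(z)=M(z;\eta)$. Let $z\in W$ stay near a point which is in $W$ or has positive imaginary part. For real $s$ we then have, by Lemma~\ref{lem:geom},
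\[
 |q_z(s)|\le q_z(0)\le C,\qquad\re q_z(s)\ge\frac c{1+s^2},\qquad k(z)\le C,
\]
and $\re(i\ol z+\ell_z(s))\ge\im z+k(z)/q_z(0)\ge c$. By \eqref{eq:N}, $|\log N_z(s)|\le C\log(2+|s|)$, and for fixed $s$ the values $N_z(s)$ stay away from $(-\infty,0]$. So we may pass to the limit under the integral in \eqref{eq:M}; near a real point we use a fixed small indentation. This gives continuity, including at the spine, and Morera's theorem gives holomorphy.

At $z=\zeta(r)$ with $r\in Z$ we have $N_z(s)=(i\ol\zeta+is)/h(s)$ and $if'(\zeta)=2ia/h(\zeta)$. By \eqref{eq:bd} and \eqref{eq:LF},
\[
 M(\zeta;\eta)=\frac{2ia\,h^-(\eta)}{h^-(i\zeta)(\eta-i\zeta)(\eta+i\ol\zeta)}=2ie^{-ic_-}\lap F_-(r;\eta).
\]

Now let $\zeta(r)=ir$ and $z=re^{i\alpha}\to ir$. By Lemma~\ref{lem:arc}, $N_z(s)\to i(f(s)-\lambda(r))/(s-ir)$. This limit is conjugated when $s$ changes sign, so the exponential in \eqref{eq:M} has a real limit. Also $\eta-iz\to\eta+r$. It remains to consider
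\[
 if'(z)=k(z)+2i(\re z)\,q_z(z).
\]
Here $k(z)$ is positive and decreasing, so it converges. Since $q_z(0)$ is bounded, Fatou's lemma shows that $\int|p|^{-1}(r+p)^{-2}\mu(dp)<\infty$. We have $|z+ip|^2\ge\frac12(r+p)^2$, while $|p|\re z/|z+ip|$ is at most $r$ and tends to $0$ for $p\ne-r$. By dominated convergence, $(\re z)\,q_z(z)\to0$.
\end{proof}

We denote these boundary values by $\Phi_v(\zeta(r))$, and we read $f(\zeta(r))$ as $\lambda(r)$. Suppose that $u\in C_c^\infty(0,\infty)$, or that $u$ is a real function which is a finite linear combination of functions $e^{-\xi y}$ with $\re\xi>0$. In the latter case $\hat u$ is continued to a rational function, and we \emph{define}
\[
 \langle F_+(r;\cdot),u\rangle=\re\bigl(ie^{-ic_+}\hat u(\zeta)\bigr)-\langle G_+(r;\cdot),u\rangle .
\]
This agrees with the integral when the latter converges absolutely, and with $\lap F_+(r;\xi)$ when $u(y)=e^{-\xi y}$. The dual convention applies to $F_-$. Fix $t\ge0$ and put
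\[
 \psi(z)=e^{-tf(z)}\,\hat u(z)\,\Phi_v(z).
\]
Lemma~\ref{lem:boundary} and \eqref{eq:c} show that, whenever $b(r)>0$,
\begin{equation}\label{eq:key}
 \frac1\pi\re\bigl(\psi(\zeta)\zeta'\bigr)=\frac2\pi e^{-t\lambda}\langle F_++G_+,u\rangle\langle F_-,v\rangle|\zeta'| .
\end{equation}
For $r\notin Z$ both sides vanish, because $\psi(ir)$ is real and $\zeta'=i$.

\begin{lemma}\label{lem:contour}
Suppose that $\hat u$ has no poles in the closure of $W$, and let $0\le H<H'\le\infty$. Then
\[
 \int_{\{b>H\}}\psi(\gamma_H)\gamma_H'\,dr=\int_{\{b>H\}}\psi(\gamma_{H'})\gamma_{H'}'\,dr,
\]
provided that both integrals converge absolutely. If $H=0$ and $H'=\infty$, we may allow poles in the interior of $W$; then $2\pi i$ times the sum of the residues of $\psi$ is added to the right-hand side.
\end{lemma}

\begin{proof}
Let $\psi_\eps(z)=\psi(z)\exp(-\eps(e^{-i\pi/4}z)^{3/2})$. In the first quadrant the new factor has modulus at most $\exp(-c\eps|z|^{3/2})$. Since $\re f\ge0$ in $W$, the function $\psi_\eps$ decays faster than exponentially there.

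For $0<\alpha<\frac\pi2$ let $\zeta_\alpha(r)=re^{i\min\{\thet(r),\alpha\}}$. Consider a component of the open set $\{r<R:\im\zeta_\alpha(r)>H\}$. Over it, the curves $\gamma_H$ and $\zeta_\alpha$, possibly with an arc of $|z|=R$, bound a Jordan domain in $W$ with rectifiable boundary. The function $\psi_\eps$ is bounded in this domain and continuous up to the boundary, except possibly at two corners. We apply Cauchy's theorem, sum over the components, and let $R\to\infty$.

Next let $\alpha\uparrow\frac\pi2$. We have $\zeta_\alpha'\to\zeta'$ and $|\zeta_\alpha'|\le|\zeta'|$ almost everywhere on $\{b>0\}$. By Lemma~\ref{lem:boundary} and dominated convergence, the assertion holds for $\psi_\eps$ and the pair $(H,\infty)$. Subtracting the same identity for $(H',\infty)$, we obtain it for $(H,H')$. Finally let $\eps\to0^+$. If there are poles, the residue theorem replaces Cauchy's theorem.
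\end{proof}

\section{Inversion of spatial Laplace transforms}\label{sec:inv}

Let $\mathcal T$ be the space of functions $u$ in the Sobolev space $W^{2,1}(0,\infty)$ with $u(0)=0$. Let $\mathcal T_0\subseteq\mathcal T$ consist of the linear combinations of $e^{-\xi y}$, $\xi\in Z$, which vanish at $0$.

The exponentials with $\xi$ in any open interval span a dense subspace of $W^{2,1}(0,\infty)$. Indeed, a functional which annihilates them is a tempered distribution on $[0,\infty)$ with zero Laplace transform. Correcting by a multiple of one fixed exponential, we see that $\mathcal T_0$ is dense in $\mathcal T$. For $u\in\mathcal T_0$ we have $\hat u(z)=O(|z|^{-2})$, and the poles $i\xi$ of $\hat u$ lie outside the closure of $W$.

\subsection{Transition densities}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
We prove \eqref{eq:weak} for all $u,v\in\mathcal T$. If $u,v\in\mathcal T_0$, then by Proposition~\ref{prop:lap}
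\begin{equation}\label{eq:weak:spine}
 \langle v,P_t^+u\rangle=\frac2\pi\int_Ze^{-t\lambda}\langle F_+,u\rangle\langle F_-,v\rangle|\zeta'|\,dr .
\end{equation}
On $\{b>0\}$ write $F_+=(F_++G_+)-G_+$, and apply \eqref{eq:key} and Lemma~\ref{lem:contour} with $H=0$ and $H'=\infty$. On $\{b<0\}$ do the same for the dual process, with $u$ and $v$ exchanged. The result is \eqref{eq:weak}.

All terms here are integrable, and both sides of \eqref{eq:weak} are continuous on $\mathcal T\times\mathcal T$. Indeed, if $b(r)\ge0$, then integration by parts, \eqref{eq:c} and \eqref{eq:easy} give
\[
 |\hat u(r)|\le\frac{C\|u\|}{(1+r)^2},\qquad|\langle G_+,u\rangle|\le\frac{C\|u\|}{1+r},\qquad|\langle F_-,v\rangle|\le\frac{C\|v\|}{1+r} .
\]
Moreover $|\Phi_v|\le C\|v\|$, and the dual bounds hold if $b(r)\le0$. Part~(a) follows by density.

For part~(b), note that $E_-(r;x)$ is continuous in $x$ and weakly continuous in $r$, so it is jointly measurable. If $b(r)>0$, then by Proposition~\ref{prop:E}, Lemma~\ref{lem:geom}(a) and \eqref{eq:easy},
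\[
 |K_t(r;x,y)|\le Ce^{-t\re f(r)}+Ce^{-t\re f(r)/2}\min\{1,(ry)^{-1}\}|\zeta'(r)| .
\]
The dual bound holds if $b(r)<0$, and in the symmetric case the first term suffices. The function $e^{-t\re f(r)}$ is decreasing and integrable, so it is $O(1/r)$. Thus $K_t$ has an integrable majorant, locally uniformly in $x,y>0$, and $\int_0^\infty K_t\,dr$ is continuous. By~(a) and Fubini's theorem, for $u\in C_c^\infty(0,\infty)$ and almost all $x$,
\[
 P_t^+u(x)=\int_0^\infty\biggl(\int_0^\infty K_t(r;x,y)\,dr\biggr)u(y)\,dy .
\]
The left-hand side equals $\ex^0(u(x+X_t);\ul X_t>-x)$, which is left-continuous in $x$. So equality holds for all $x>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spine}\textup{(a)}]
Let $u\in C_c^\infty(0,y_0)$ and $v\in C_c^\infty(0,x_0)$. Then $|\psi(\zeta)|\le Ce^{y_0b-t\lambda}$ on $\{b>0\}$. By \eqref{eq:cond:heat}, Lemma~\ref{lem:contour} applies with $H=0$ and $H'=\infty$, and so does its dual. They turn \eqref{eq:weak} into \eqref{eq:weak:spine}. For $x<x_0$ and $y<y_0$ we have $|F_+(r;y)F_-(r;x)|\le4e^{y_0b_++x_0b_-}$. We conclude by Fubini's theorem and left-continuity, as above.
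\end{proof}

\subsection{Supremum functional}

For $t\in[0,\infty]$ put $\Lambda_t(u)=\int_0^\infty u(y)\pr^0(\ol X_t<y)\,dy$. By Hunt's switching identity \cite[Theorem~II.5]{bertoin}, $\Lambda_t(u)=\langle1,P_t^+u\rangle$ for finite $t$. When the whole spine lies in a sector, a formula equivalent to the next one was obtained in \cite{k13}.

\begin{proposition}\label{prop:sup}
If $\xi\in Z$, then $\int_Z\lap F_+(r;\xi)w(r)|\zeta'(r)|\,dr<\infty$. For $u\in\mathcal T_0$ and $t\ge0$,
\begin{equation}\label{eq:sup:lap}
 \Lambda_t(u)=\Lambda_\infty(u)+\frac2\pi\int_Ze^{-t\lambda}\langle F_+,u\rangle\,w\,|\zeta'|\,dr .
\end{equation}
\end{proposition}

\begin{proof}
It is enough to prove this with $\Lambda_\infty(u)$ replaced by some constant independent of $t$. Letting $t\to\infty$ then identifies the constant.

Suppose first that there are $\eta_n\to0$ with $\thet(\eta_n)>-\frac\pi2$. By Proposition~\ref{prop:lap} with $t=0$, the positive measures $\frac2\pi\lap F_+(r;\xi)\lap F_-(r;\eta_n)|\zeta'|dr$ have mass at most $1/\xi$. Their densities converge, so Fatou's lemma gives the first claim. By \eqref{eq:easy}, on each $[\delta,\infty)$ the densities are eventually bounded by $Cr^{-2}|\zeta'|$. Hence a subsequence converges weakly on $[0,\infty)$ to $\frac2\pi\lap F_+(r;\xi)w|\zeta'|dr$ plus a mass at $0$. Since $\lambda(0^+)=0$, passing to the limit in Proposition~\ref{prop:lap} gives the second claim.

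Otherwise $\thet=-\frac\pi2$ on some interval $(0,r_0]$, and the first claim follows from \eqref{eq:easy}. Fix $\eta\in Z$, let $v_\eps(x)=e^{-\eps x}\cos\eps x$, and apply \eqref{eq:weak} to $u$ and $v(x)=v_\eps(x)-e^{-\eta x}\in\mathcal T$. For small $\eps$, the function $\hat v$ has exactly one pole in the closure of the region $W$ of the dual process. It lies at the interior point $z_\eps=(1+i)\eps$, and the residue is $1/(2i)$. We return to the spine by Lemma~\ref{lem:contour} and its dual, and cancel the terms with $e^{-\eta x}$ by Proposition~\ref{prop:lap}. This gives
\[
 \langle v_\eps,P_t^+u\rangle=\frac2\pi\int_Ze^{-t\lambda}\langle F_+,u\rangle\langle F_-,v_\eps\rangle|\zeta'|\,dr+\re\bigl(e^{-t\tilde f(z_\eps)}\langle E_+(z_\eps;\cdot),u\rangle\bigr).
\]
Let $\eps\to0^+$. The left-hand side tends to $\Lambda_t(u)$. For $r>r_0$ we have $\langle F_-,v_\eps\rangle\to w$ and $|\langle F_-,v_\eps\rangle|\le C/r$, so the integral tends to the one in \eqref{eq:sup:lap}. Therefore the last term converges. Its limit does not depend on $t$, because $E_+$ is bounded and $\tilde f(z_\eps)\to0$.
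\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sup} and~\ref{thm:spine}\textup{(b)}]
We treat both results together, with $y_0=\infty$ if $H<\infty$. Write $\gamma=\gamma_H$. By Proposition~\ref{prop:E}, Lemma~\ref{lem:geom}(a) and \eqref{eq:easy},
\begin{equation}\label{eq:Q}
\begin{gathered}
 Q_t^H(r;y)=\re\bigl(J(r)e^{-i\gamma(r)y}\bigr)+O\bigl(y^{-1}r^{-2}|\zeta'(r)|\bigr),\\
 |J(r)|\le Ce^{-t\re f(\gamma(r))}\frac{|\gamma'(r)|}r\le Ce^{-t\re f(r)/2}\frac{|\gamma'(r)|}r,
\end{gathered}
\end{equation}
where $J$ does not depend on $y$ and the error is the term with $G_+$. Near $r=0$, Lemma~\ref{lem:small} and Proposition~\ref{prop:sup} provide an integrable majorant for $Q_t^H$, locally uniformly in $y$. The statements about absolute convergence follow.

\smallskip\emph{Step 1.} We claim that for $u\in C_c^\infty(0,y_0)$,
\begin{equation}\label{eq:sup:weak}
 \Lambda_t(u)-\Lambda_\infty(u)=\int_0^\infty\langle Q_t^H(r;\cdot),u\rangle\,dr .
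\end{equation}
Apply Lemma~\ref{lem:contour} and \eqref{eq:key} with $v(x)=e^{-\eta x}$, and let $\eta\to0^+$, using $|M(z;\eta)|\le C/|z|$. This shows that the right-hand side of \eqref{eq:sup:weak} is independent of $H\in(0,\infty]$ when $u\in\mathcal T_0$. When $u\in C_c^\infty(0,y_0)$, it is likewise independent of $H\in(0,\infty)$, and $H=\infty$ is allowed under \eqref{eq:cond:sup}.

Thus we may take $H$ so small that $Z\cap(3H,\infty)\ne\varnothing$. By Proposition~\ref{prop:sup}, \eqref{eq:sup:weak} holds for $u\in\mathcal T_0$. Both sides are continuous with respect to the norm of $e^{3Hy}u(y)$ in $\mathcal T$. For the part $r\le H$ this follows from Lemma~\ref{lem:small} and Proposition~\ref{prop:sup}. For the part $r>H$ it follows from \eqref{eq:Q} and \eqref{eq:easy}, since $|z\hat u(z)|$ is bounded by a multiple of this norm when $\im z\le H$. The functions in $\mathcal T_0$ with all exponents $\xi>3H$ are dense for this norm, and the claim follows.

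\smallskip\emph{Step 2.} The rest is a Tauberian argument of the classical type, based on slow oscillation; see \cite{korevaar}. Fix $y\in(0,y_0)$. Let $H_0=H$ if $H<\infty$ and $H_0=1$ otherwise, and put
\[
 I=\{r>4+4H_0^2:-\sqrt r\le\im\gamma(r)\le H_0\},\qquad S(R)=\int_{I\cap(0,R)}\re\bigl(J(r)e^{-i\gamma(r)y}\bigr)dr .
\]
By \eqref{eq:Q}, and by \eqref{eq:cond:sup} if $H=\infty$, all other contributions to $\int_0^\infty Q_t^H\,dr$ converge absolutely and locally uniformly in $y$. Their sum $\Psi(y)$ is continuous. The function $\pr^0(\ol X_\infty<y)$ is continuous too, by \cite[Corollary~2.1]{k19}. We need to prove that $S(R)$ converges to
\[
 L=\pr^0(\ol X_t<y)+\tfrac12\pr^0(\ol X_t=y)-\pr^0(\ol X_\infty<y)-\Psi(y).
\]

Let $\phi\in C_c^\infty(\R)$ be even, and apply \eqref{eq:sup:weak} to $u(s)=\eps^{-1}\phi((s-y)/\eps)$. We obtain
\[
 \lim_{\eps\to0^+}\int_I\re\bigl(J(r)e^{-i\gamma(r)y}\hat\phi(\eps\gamma(r))\bigr)dr=L\hat\phi(0).
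\]
On $I$ we have $|\gamma(r)-r|\le2\sqrt r$. Also $|\hat\phi'(z)|\le C(1+|z|)^{-2}e^{C|\im z|}$. Hence, for small $\eps$,
\[
 |e^{-i\gamma(r)y}|\,|\hat\phi(\eps\gamma(r))-\hat\phi(\eps r)|\le C\eps\sqrt r\,(1+\eps r)^{-2}\qquad(r\in I).
\]
The integral of this bound against $|J(r)|dr$ over $I$ is $O(\sqrt\eps)$. As $\hat\phi$ is real on $\R$,
\begin{equation}\label{eq:abel}
 \lim_{R\to\infty}\int_0^\infty\hat\phi(r/R)\,dS(r)=L\hat\phi(0).
\end{equation}

\smallskip\emph{Step 3.} By \eqref{eq:Q} and Lemma~\ref{lem:flat}, the variation of $S$ on $[R,(1+\delta)R]$ is at most $C(\delta+R^{-1/2})$ for $0<\delta\le1$. If $\hat\phi(0)=1$, the integral in \eqref{eq:abel} therefore differs from $S(R)$ by $O(1)$, and so $S$ is bounded. By the Arzelà--Ascoli argument, every sequence $R_n\to\infty$ has a subsequence along which $S(R_n\ro)$ converges for all $\ro>0$ to a bounded continuous function $S_\infty(\ro)$. Integration by parts in \eqref{eq:abel} gives
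\[
 \int_0^\infty\hat\phi'(\ro)\,(S_\infty(\ro)-L)\,d\ro=0 .
\]
The functions $\hat\phi'$ are dense among real odd Schwartz functions. Hence $S_\infty\equiv L$, and taking $\ro=1$ shows that $S(R)\to L$.
\end{proof}

\subsection{Necessary conditions}

\begin{lemma}\label{lem:dich}
Suppose that for every $s>0$ there is $A\ge1$ such that
\[
 \int_{\{a\ge A,\ b\ge0\}}e^{sb(r)-\lambda(r)}r^{-7}|\zeta'(r)|\,dr<\infty .
\]
Then, as $r\to\infty$, either \textup{(i)} $b_+(r)=o(\lambda(r)+\log r)$, or \textup{(ii)} $a(r)$ is bounded and $b(r)/r\to1$. In case~\textup{(ii)}, $f_1^-$ is bounded and $\lambda(r)=O(r)$.
\end{lemma}

\begin{proof}
The last statement follows from Lemma~\ref{lem:vertical}. Suppose that (ii) fails. Fix $s$ and $A$, and let $r\ge2(A+1)$ satisfy $b(r)\ge1$. To the right of $r$, $b$ cannot change sign as long as $a\le A+1$. Since (ii) fails, there is a least $r'\ge r$ with $a(r')\ge A+1$, and $b(r')\ge1$.

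The arc of $\zeta$ of length one which ends at $\zeta(r')$ lies in the region of integration. Therefore
\[
 s\,b(r')\le\lambda(r')+7\log r'+C(s).
\]
If $r'=r$, this is a bound for $b(r)$. If $r'>r$, then $b(r')\ge r'/2$, so $\lambda(r')\ge sr'/3$ when $r$ is large. By Lemma~\ref{lem:vertical}, $s\,b(r)\le sr\le C(1+\lambda(r))$ with an absolute constant $C$. Thus $\limsup b_+/(\lambda+\log r)\le C/s$ for every $s$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Lemmas~\ref{lem:arc} and~\ref{lem:geom}(b), we may replace $|f|$ by $\lambda$ and $B$ by $b$. Sufficiency then follows from Theorem~\ref{thm:spine}. In part~(b) the integral converges absolutely and is continuous in $y$, so $\ol X_t$ has no atoms in $(0,\infty)$. Also, $\ol X_\infty=\infty$ almost surely exactly when $X_t$ does not drift to $-\infty$. We turn to necessity.

\smallskip\emph{Step 1.} The integrals of the absolute values in \eqref{eq:sup} and \eqref{eq:heat} are finite, and lower semicontinuous in the space variables. By Baire's theorem, every interval or rectangle contains a smaller one on which they are bounded.

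Let $\Delta\subseteq(0,\infty)$ be a compact interval. If $a(r)$ is large enough, depending on $\Delta$, then the sine in $F_\pm$ is less than $-\frac12$ on a quarter of $\Delta$. As $G_\pm\ge0$, we then have
\begin{equation}\label{eq:lower}
 \int_\Delta|F_\pm(r;y)|\,dy\ge\tfrac18|\Delta|\min_{y\in\Delta}e^{\pm b(r)y}.
\end{equation}

In case (ii) of Lemma~\ref{lem:dich}, \eqref{eq:c} gives $G_+\le c_+\le Ca/r$ for large $r$. For $\Delta\subseteq[s,s+1]$ and large $r$, it follows that
\[
 \int_\Delta|F_+(r;y)|\,dy\ge c(\Delta)\,ae^{sb},\qquad\sup_{0<y\le s}|F_+(r;y)|\le C(s)\,ae^{sb}.
\]
Moreover $\lambda\le Cb$ for large $r$. By Baire's theorem we obtain the following: in case~(ii), if $g\ge0$ and $\int_1^\infty e^{-\lambda}|F_+(r;y)|g(r)\,dr<\infty$ for all $y$, then for every $s$ and some $R$
\begin{equation}\label{eq:entire}
 \int_R^\infty\sup_{0<y\le s}|F_+(r;y)|\,g(r)\,dr<\infty .
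\end{equation}

\smallskip\emph{Step 2. Part \textup{(a)}.} Use Step~1 and \eqref{eq:lower} in the rectangle $\frac12\le x\le1$, $s+1\le y\le s+2$, and in its mirror image. For all $s,t>0$ we find $A$ such that
\begin{equation}\label{eq:A}
 \int_{\{a\ge A\}}e^{s|b|-t\lambda}|\zeta'|\,dr<\infty .
\end{equation}
So Lemma~\ref{lem:dich} applies to $X_t$ and to its dual.

Case (ii) is impossible. Indeed, fix $x$ and use \eqref{eq:entire} with $g=|F_-(r;x)\zeta'|$. Then $p_t^+(x,y)$ is bounded for $t>0$ and $y\le x+1$, whereas $p_t^+(x,dy)\to\delta_x(dy)$ as $t\to0^+$. By the switching identity, the dual process satisfies \eqref{eq:heat} for almost every starting point and all rational $t$. Hence case~(ii) is impossible for it as well, and $|b|=o(\lambda+\log r)$.

Fix $t$, take $A$ from \eqref{eq:A}, and let $r$ be large. If $a\ge A$ on $[r/2,r]$, then $re^{-t\lambda(r)}\le C(t)$. Otherwise $|b(\ro)|\ge r/4$ for some $\ro\in[r/2,r]$, and then $\lambda(r)\ge\lambda(\ro)\ge r$. Thus $\liminf\lambda(r)/\log r\ge1/t$ for every $t$. We conclude that $|b|+\log r=o(\lambda)$.

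\smallskip\emph{Step 3. Part \textup{(b)}.} Letting $t\to\infty$ in \eqref{eq:sup} shows that $\ol X_\infty=\infty$ almost surely. If $a\ge1$ and $b\ge0$, then $|h^+(-i\zeta)|\ge h^+(0)$. By \eqref{eq:LF}, \eqref{eq:q} and $r^2q_\zeta(0)=\lambda\le Cr^2$,
\[
 w=\frac{a\,h^-(0)}{r^2|h^-(i\zeta)|}\ge\frac{a\,h(0)}{r^2|h(\zeta)|}=\frac{a\,|q_\zeta(\zeta)|}\lambda\ge cr^{-7}.
\]
By Step~1 and \eqref{eq:lower}, Lemma~\ref{lem:dich} applies. Case~(i) is the desired conclusion.

Suppose that (ii) holds. By \eqref{eq:entire}, Lemma~\ref{lem:small} and Proposition~\ref{prop:sup}, the function $\sup_{y\le1}|F_+(r;y)|\,w\,|\zeta'|$ is integrable over $Z$. By \eqref{eq:sup}, the convergence $\pr^0(\ol X_t<y)\to1$ as $t\to0^+$ is then uniform in $y\in(0,1]$. So $\pr^0(\ol X_t=0)>0$ for small $t$. Since $f_1^+(0)/f_1^+(\xi)=\int_0^\infty e^{-t}\,\ex^0e^{-\xi\ol X_t}dt$, the factor $f_1^+$ is bounded. By Lemma~\ref{lem:dich}, so is $f_1^-$. Hence $f$ is bounded on $\R$, contrary to the assumption.
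\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Stable and related processes}

If $|f(r)|/r\to\infty$, then \eqref{eq:heat} holds for all $t,x,y>0$, and so does \eqref{eq:sup} with $\pr^0(\ol X_\infty<y)$ added to its right-hand side. This covers all stable and tempered stable processes of index $\alpha>1$, with any skewness and drift. The strictly stable case is due to \cite{kk}, while \cite{k25} restricts the skewness when $\alpha\le\frac32$. It also covers skewed stable processes of index $1$, for which $|f(r)|$ grows like $r\log r$ and the balance condition fails.

Now let $f(\xi)=(e^{-i\thet}\xi)^\alpha$ with $0<\alpha<1$ and $0<\thet<\frac\pi2$. By Theorem~\ref{thm:iff}, neither \eqref{eq:sup} nor \eqref{eq:heat} holds everywhere as an absolutely convergent integral. Theorem~\ref{thm:heat} and scaling give
\[
 p_t^+(x,y)=\frac1\pi\int_0^\infty\Bigl(\re\bigl(e^{-tf(r)-iry}E_-(1;rx)\bigr)-2e^{-tr^\alpha}G_+(1;ry)F_-(1;rx)\Bigr)dr .
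\]

\subsection{Processes of bounded variation}

Suppose that $X_t$ has bounded variation and drift $d>0$, as for a variance gamma process with drift. Then $f(\xi)/\xi\to-id$ at infinity in every closed subsector of $\hp$. Hence $\thet(r)\to\frac\pi2$, and $\lambda(r)/r\to d$ by Lemma~\ref{lem:arc}. Theorem~\ref{thm:spine} gives both expansions over the spine for all $x>0$ and $0<y<dt$. Theorems~\ref{thm:sup} and~\ref{thm:heat} cover the remaining values of $y$. If instead $d<0$, then $\{b>1\}$ is bounded, and Theorem~\ref{thm:spine}(b) applies for all $t,y>0$.

\subsection{Brownian motion with drift}

Let $f(\xi)=\frac12\xi^2-id\xi$ with $d>0$. Then $N_z(\xi)=\frac12(i\xi+iz+2d)$, $G_\pm=0$, and
\[
 E_-(z;x)=e^{izx}-e^{-izx-2dx}.
\]
Theorem~\ref{thm:heat} becomes the reflection formula $p_t^+(x,y)=p_t(y-x)-e^{-2dx}p_t(y+x)$, where $p_t$ is the density of $X_t$ under $\pr^0$.

\subsection{Classical risk process}

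Let $f(\xi)=-i\xi^2/(\xi-i)$, which corresponds to unit drift and standard exponential downward jumps at unit rate. Here $Z=(0,2)$, $\zeta(r)=ir$ for $r\ge2$, $G_\pm=0$, and
\[
 E_-(z;x)=e^{izx}+(z-i)^{-2}e^{-xz/(z-i)}.
\]
The integral in \eqref{eq:sup} converges for every $y$ and is continuous in $y$, whereas $\ol X_t$ has an atom at $t$. So the range $y<t$ given by Theorem~\ref{thm:spine}(b) cannot be replaced by a longer interval. Similarly, $p_t^+(x,dy)$ has an atom at $x+t$, so \eqref{eq:heat} cannot hold for all $y$. Thus the integrals in \eqref{eq:cond:heat} and \eqref{eq:cond:sup} cannot be restricted to $Z$.

\begin{thebibliography}{99}

\bibitem{bd} G.~Baxter, M.~D.~Donsker, \emph{On the distribution of the supremum functional for processes with stationary independent increments}. Trans. Amer. Math. Soc. 85 (1957), 73--87.

\bibitem{bertoin} J.~Bertoin, \emph{Lévy Processes}. Cambridge University Press, 1996.

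\bibitem{korevaar} J.~Korevaar, \emph{Tauberian Theory: A Century of Developments}. Springer, 2004.

\bibitem{krein} M.~G.~Krein, \emph{Integral equations on a half-line with kernel depending upon the difference of the arguments}. Uspekhi Mat. Nauk 13(5) (1958), 3--120.

\bibitem{kk} A.~Kuznetsov, M.~Kwaśnicki, \emph{Spectral analysis of stable processes on the positive half-line}. Electron. J. Probab. 23 (2018); arXiv:1509.06435.

\bibitem{k11} M.~Kwaśnicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}. Studia Math. 206 (2011), 211--271.

\bibitem{k13} M.~Kwaśnicki, \emph{Rogers functions and fluctuation theory}. Preprint, 2013, arXiv:1312.1866.

\bibitem{k19} M.~Kwaśnicki, \emph{Fluctuation theory for Lévy processes with completely monotone jumps}. Electron. J. Probab. 24 (2019), 1--40.

\bibitem{k25} M.~Kwaśnicki, \emph{Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach}. J. Spectr. Theory 15 (2025), 13--122; arXiv:2212.11390.

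\bibitem{kmr} M.~Kwaśnicki, J.~Małecki, M.~Ryznar, \emph{First passage times for subordinate Brownian motions}. Stochastic Process. Appl. 123 (2013), 1820--1850.

\bibitem{kw} M.~Kwaśnicki, J.~Wszoła, \emph{Generalised eigenvector expansion of infinite Toeplitz matrices with absolutely/completely monotone entries}. Preprint, 2026, arXiv:2606.01986.

\bibitem{rogers} L.~C.~G.~Rogers, \emph{Wiener--Hopf factorization of diffusions and Lévy processes}. Proc. London Math. Soc. 47 (1983), 177--191.

\bibitem{ssv} R.~L.~Schilling, R.~Song, Z.~Vondraček, \emph{Bernstein Functions: Theory and Applications}. 2nd ed., De Gruyter, 2012.

\end{thebibliography}

\end{document}
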